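\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Na}{\mathbb N}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\dl}{\delta}
\newcommand{\K}{\kappa}
\newcommand{\gm}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sd}{{\mathbf S}^{d-1}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\sH}{\sqrt{H_\K}}

\title[Sharp estimates for Dunkl--Hermite Ces\`aro means]{Sharp mixed norm estimates for the Ces\`aro means associated with Dunkl--Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
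Let $d\ge2$ and let $D$ be the homogeneous dimension attached to a finite reflection group on $\R^d$ and a nonnegative multiplicity function $\K$. We prove that the Dunkl--Hermite Ces\`aro means of order $\dl\ge0$ are uniformly bounded on the mixed norm space $L^{p,2}$, $1\le p\le\infty$, if and only if $\dl>D|1/p-1/2|-1/2$. This includes the partial sums. We also determine all the cases of weak type and of restricted weak type. The main tool is a vector-valued inequality for partial sums of Laguerre expansions in which both the degrees and the types are arbitrary. Finally, we show that the same condition on $\dl$ characterizes boundedness on $L^p(\R^d,h_\K^2\,dx)$ when $|1/p-1/2|\ge1/D$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Dunkl operators \cite{DU} deform the partial derivatives on $\R^d$ by difference terms attached to a finite reflection group $G$ and a multiplicity function $\K\ge0$. They give rise to a Laplacian $\Delta_\K$ and to a weight $h_\K^2$, homogeneous of some degree $2\gm\ge0$; see Section~\ref{sec:setting}. Throughout the paper
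$$d\ge2,\qquad D:=d+2\gm .$$
M. R\"osler \cite{RO} proved that the Dunkl--Hermite operator $H_\K:=-\Delta_\K+|x|^2$ has an orthonormal basis of Schwartz eigenfunctions in $L^2(\R^d,h_\K^2\,dx)$, with eigenvalues $2n+D$, $n\in\Na$. Let $P_n$ be the corresponding projections. The Ces\`aro means of order $\dl\ge0$ are
$$\si_{N,\K}^\dl f:=\frac1{A_N^\dl}\sum_{n=0}^NA_{N-n}^\dl P_nf,\qquad A_n^\dl:=\frac{\Gamma(n+\dl+1)}{\Gamma(n+1)\Gamma(\dl+1)},$$
and $\dl=0$ gives the partial sums. We study them on the mixed norm spaces $L^{p,2}=L^{p,2}(\R^d,h_\K^2\,dx)$ defined by
$$\|f\|_{(p,2)}:=\|\Nc f\|_{L^p(\R^+,\mu)},\qquad \Nc f(r):=\Big(\int_{\sd}|f(rx')|^2h_\K^2(x')\,d\si(x')\Big)^{1/2},$$
where $d\mu=r^{D-1}dr$.

P. Boggarapu, L. Roncal and S. Thangavelu \cite{BRT} proved that the means are uniformly bounded on $L^{p,2}$ for $1<p<\infty$ and $\dl>(D-1)/2$. For $\K\equiv0$ see also \cite{LT}. Below this index, results have been available in two special situations. On radial functions the problem concerns a single Laguerre expansion, and the sharp range goes back to B. Muckenhoupt \cite{Mu} and C. Markett \cite{Ma}. The recent paper \cite{SST} surveys and extends this scalar theory. For $\K\equiv0$ and $|1/p-1/2|\ge1/d$, G. E. Karadzhov \cite{Ka} found the sharp index in $L^p(\R^d)$, and the weak type endpoint is in \cite{CLWY}. Karadzhov's bounds pass to $L^{p,2}$ by rotation invariance \cite{RF}.

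The Euclidean model for what follows is the theorem of A. C\'ordoba \cite{Co} and G. Mockenhaupt \cite{Mo} that the disc multiplier is bounded on $L^{p,2}(\R^d)$ for $2d/(d+1)<p<2d/(d-1)$. Weighted and endpoint versions of it are in \cite{CRS}.

Put
$$\vt=\vt_p:=\Big|\frac1p-\frac12\Big|,\qquad \dl_p:=D\vt_p-\frac12,\qquad p_0:=\frac{2D}{D+1},\qquad p_0'=\frac{2D}{D-1}.$$
Note that $\dl_p<0$ exactly when $p_0<p<p_0'$. Our main result holds for every $G$ and every $\K\ge0$.

\begin{thm}\label{main}
Let $1\le p\le\infty$ and $\dl\ge0$. The estimate
$$\|\si_{N,\K}^\dl f\|_{(p,2)}\le C\|f\|_{(p,2)}$$
holds with $C$ independent of $N$ if and only if $\dl>\dl_p$. For $p<\infty$, this is also the condition for $\si_{N,\K}^\dl f$ to converge to $f$ in $L^{p,2}$ for every $f\in L^{p,2}$. In particular, the Dunkl--Hermite expansion itself converges in $L^{p,2}$ if and only if $p_0<p<p_0'$.
\end{thm}

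The behaviour at $\dl=\dl_p$ can also be described completely. We say that the means are of \emph{weak type $p$} if, uniformly in $N$ and $\alpha>0$,
$$\alpha\,\mu\{r:\Nc(\si_{N,\K}^\dl f)(r)>\alpha\}^{1/p}\le C\|f\|_{(p,2)}.$$
They are of \emph{restricted weak type $p$} if the left side is at most $C\mu(\Omega)^{1/p}$ whenever $\Nc f\le\chi_\Omega$.

\begin{thm}\label{endpoint}
Let $\dl\ge0$.
\begin{enumerate}
\item[(i)] For $1\le p<\infty$, the means are of weak type $p$ if and only if either $\dl>\dl_p$, or $\dl=\dl_p$ and $p<p_0$.
\item[(ii)] For $1<p<\infty$, they are of restricted weak type $p$ if and only if $\dl\ge\dl_p$.
\end{enumerate}
\end{thm}

Let us describe the proof. As in \cite{BRT}, expanding in $h$-harmonics turns the problem into a vector-valued one for Laguerre expansions of unbounded type. We attack it first at $\dl=0$. Let
$$\Lc_k^\nu(t):=\Big(\frac{k!}{\Gamma(k+\nu+1)}\Big)^{1/2}t^{\nu/2}e^{-t/2}L_k^\nu(t)$$
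be the orthonormal Laguerre functions in $L^2(\R^+,dt)$. Let $S_k^\nu$ be the orthogonal projection onto the span of $\Lc_0^\nu,\dots,\Lc_k^\nu$.

\begin{thm}[Vector-valued inequalities for $S_k^\nu$]\label{vv}
Let $D\ge2$ be real, $\la=D/2-1$ and $p_0<p<p_0'$. There is $C=C(D,p)$ such that, for all sequences $k_i\in\Na$ and $\nu_i\ge0$,
$$\Big\|t^{-\la/2}\Big(\sum_i|S_{k_i}^{\nu_i}g_i|^2\Big)^{1/2}\Big\|_{L^p(t^\la dt)}\le C\Big\|t^{-\la/2}\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_{L^p(t^\la dt)}.$$
For $p=p_0$ and $p=p_0'$ the inequality holds with the Lorentz norm $L^{p,\infty}$ on the left and $L^{p,1}$ on the right.
\end{thm}

For $D=2$ and a single function this is the theorem of R. Askey and S. Wainger \cite{AW}, with a constant independent of $\nu$. We use their reduction to the Hilbert transform and C\'ordoba's duality with weights. The additional difficulty is that $\Lc_k^\nu$ has two turning points, which vary with $i$ and may nearly coalesce.

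For $\dl>0$ we split the means into two parts. The part that moves mass far away from the origin is controlled by estimates for the projections $P_n$, and it alone is responsible for the critical index. The other part is bounded even slightly below that index.

The authors of \cite{BRT} also asked about convergence in $L^p(\R^d,h_\K^2\,dx)$ when $\K\not\equiv0$. We answer this with the sharp index in the analogue of Karadzhov's range.

\begin{thm}\label{Lp}
Let $1\le p\le\infty$ with $\vt_p\ge1/D$, and let $\dl\ge0$. The operators $\si_{N,\K}^\dl$ are uniformly bounded on $L^p(\R^d,h_\K^2\,dx)$ if and only if $\dl>\dl_p$. If $\dl>(D-1)/2$, they are uniformly bounded for all $1\le p\le\infty$, and they converge in norm for $p<\infty$.
\end{thm}

We do not determine the index in $L^p(\R^d,h_\K^2\,dx)$ for $0<\vt_p<1/D$. For $\K\equiv0$ that problem is tied to the Bochner--Riesz conjecture, and S. Lee and J. Ryu \cite{LR} showed that $\dl>\max(\dl_p,0)$ is not always sufficient there. So Theorem~\ref{main} has no literal analogue in $L^p$.

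Section~\ref{sec:setting} collects what we need from Dunkl theory. Theorem~\ref{vv} is proved in Section~\ref{sec:partial}, and means of positive order are analysed in Section~\ref{sec:positive}. Theorems~\ref{main} and~\ref{endpoint} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{Lp} in Section~\ref{sec:Lp}. The proofs of two technical results are postponed to Section~\ref{sec:technical}.

\subsubsection*{Notation.} We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $d,G,\K,p,\dl$ but not on degrees, types or scales. We write $X\approx Y$ if also $Y\lesssim X$. We put $\la=D/2-1$ and $\xi_n=\sqrt{2n+D}$. The norm of $L^p(\R^d,h_\K^2\,dx)$ is $\|\cdot\|_p$, so that $\|f\|_2=\|f\|_{(2,2)}$. The symbols $L^{p,1}$ and $L^{p,\infty}$ denote Lorentz spaces on $\R^+$. For $1<p<\infty$, restricted weak type is the same as boundedness from $L^{p,1}$ to $L^{p,\infty}$, for functions with values in a Hilbert space.

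\section{The general Dunkl setting}\label{sec:setting}

We refer to \cite{DUX,RO} for background. Let $R_+$ be a positive system of roots for $G$, with reflections $\si_\zeta$, and let $\K\ge0$ be a $G$-invariant function on the roots. Then $\Delta_\K=\sum_jT_j^2$, where
$$T_jf(x)=\partial_jf(x)+\sum_{\zeta\in R_+}\K(\zeta)\zeta_j\frac{f(x)-f(\si_\zeta x)}{\langle\zeta,x\rangle}.$$
Moreover $h_\K^2(x)=\prod_{\zeta\in R_+}|\langle\zeta,x\rangle|^{2\K(\zeta)}$ and $\gm=\sum_{\zeta\in R_+}\K(\zeta)$. Let $V(y,\rho)$ be the $h_\K^2\,dx$-measure of the ball $B(y,\rho)$, and let $\varrho(x,y)=\min_{g\in G}|x-gy|$. Note that $\varrho(x,y)\ge\big||x|-|y|\big|$.

\subsection{Mehler's formula}
By R\"osler's theorem \cite{RO2}, the Dunkl kernel is $E_\K(x,y)=\int e^{\langle\eta,y\rangle}d\pi_x(\eta)$ for $y\in\mathbb C^d$, where $\pi_x$ is a probability measure on the convex hull of the orbit of $x$. For $y\in\R^d$ put
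$$Q_\pm=|x|^2+|y|^2\pm2\langle\eta,y\rangle .$$
On the support of $\pi_x$ we have $Q_+\ge0$ and $Q_-\ge\varrho(x,y)^2$. Mehler's formula \cite[Theorem 3.12]{RO} says that for $|z|<1$ the operator $\Pc_z=\sum_nz^nP_n$ has kernel
\begin{equation}\label{mehler}
\Pc_z(x,y)=c_\K(1-z^2)^{-D/2}\int\exp\Big(-\frac{1+z}{1-z}\,\frac{Q_-}4-\frac{1-z}{1+z}\,\frac{Q_+}4\Big)\,d\pi_x(\eta).
\end{equation}
We also need two facts from J.-Ph. Anker, J. Dziuba\'nski and A. Hejna \cite[Section 3]{ADH}. For fixed $c>0$, all $x,y$ and all $R\ge\rho>0$,
\begin{equation}\label{adh}
\int e^{-cQ_-/\rho^2}\,d\pi_x(\eta)\lesssim\frac{\rho^D}{V(y,\rho)},\qquad V(y,R)\lesssim\Big(\frac R\rho\Big)^DV(y,\rho).
\end{equation}
The first is their bound for Dunkl translates of radial functions, applied to a Gaussian.

\begin{lem}\label{speed}
Let $F$ be an even Schwartz function with $\widehat F$ supported in $[-R,R]$. Then $F(\sH)f$ is supported within $\varrho$-distance $R$ of the support of $f$.
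\end{lem}

\begin{proof}
This is the argument of A. Sikora \cite{Si}. Let $f_1,f_2\in L^2$ have compact supports at $\varrho$-distance greater than $R$, and put $U(\tau)=(\cos(\tau\sH)f_1,f_2)$. Taking $z=e^{-2t}$ in \eqref{mehler} gives $e^{-tH_\K}(x,y)\lesssim t^{-D/2}e^{-\varrho(x,y)^2/4t}$ for $t\le1$. Hence
$$\int_0^\infty e^{-\tau^2/4t}U(\tau)\,d\tau=\sqrt{\pi t}\,(e^{-tH_\K}f_1,f_2)=O(e^{-R^2/4t}),\qquad t\to0 .$$
The left side is a bounded holomorphic function of $\zeta=1/4t$ in $\operatorname{Re}\zeta\ge1$. By the Phragm\'en--Lindel\"of principle in the two quadrants, it remains bounded after multiplication by $e^{R^2\zeta}$. The Paley--Wiener theorem then gives $U=0$ on $[0,R]$, and Fourier inversion finishes the proof.
\end{proof}

\subsection{The Laguerre connection}
Let $\{Y_{m,j}\}$ be an orthonormal basis of $L^2(\sd,h_\K^2\,d\si)$ consisting of $h$-harmonics, $m$ being the degree. Write $f(rx')=\sum f_{m,j}(r)Y_{m,j}(x')$, so that $(\Nc f)^2=\sum|f_{m,j}|^2$. The functions $\psi_{k,m}(r)Y_{m,j}(x')$, where
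$$\psi_{k,m}(r):=\sqrt2\,r^{-\la}\Lc_k^{\la+m}(r^2),$$
form an orthonormal basis of eigenfunctions of $H_\K$, with eigenvalues $\xi_{2k+m}^2$; see \cite{DUX} and \cite[Section 4]{BRT}.

Put $g_{m,j}(t)=t^{\la/2}f_{m,j}(\sqrt t)$. Then $\si_{N,\K}^0$ acts on $g_{m,j}$ as $S^{\la+m}_{[(N-m)/2]}$ if $m\le N$, and as zero otherwise. Under $t=r^2$ the measure $\mu$ becomes $\frac12t^\la dt$. Therefore Theorem~\ref{vv} yields the following.

\begin{prop}\label{partial}
The partial sums $\si_{N,\K}^0$ are uniformly bounded on $L^{p,2}$ for $p_0<p<p_0'$. They are of restricted weak type $p_0$ and $p_0'$.
\end{prop}

\section{Partial sums of Laguerre expansions}\label{sec:partial}

\subsection{Two auxiliary results}
Fix $k\in\Na$ and $\nu\ge0$. Put
$$u=\Lc_k^\nu,\qquad v=2tu',\qquad E=4k+2\nu+2,\qquad b=\sqrt{(2k+1)(2k+2\nu+1)},$$
$$t_\pm=\frac E2\pm b,\qquad q(t)=Et-t^2-\nu^2=(t-t_-)(t_+-t),\qquad e(t)=\min_\pm|t-t_\pm| .$$
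The points $t_\pm$ are the turning points of $u$. We have $1\le E/2\le b^2$, $t_-\ge0$, and $|q|\ge e\max(b,e)$.

\begin{prop}\label{lag}
There is a positive $1$-Lipschitz function $\omega\ge e$ on $\R^+$ such that, with absolute constants,
\begin{enumerate}
\item[(a)] $u^2\lesssim(b\omega)^{-1/2}$ and $v^2\lesssim(b\omega)^{1/2}$;
\item[(b)] $u^2\lesssim(1+t+|q|)^{-1/2}$;
\item[(c)] $u^2\lesssim b/|q|$;
\item[(d)] $|u(t)|\le2(Et)^{\nu/2}$;
\item[(e)] $\int_0^\infty(t-E/2)^2u^2\,dt\le2b^2$.
\end{enumerate}
\end{prop}

For a function $w\ge0$ on $\R^+$, extended by zero, and $l\in\Na$, define
$$\Mc_lw(\tau):=\sup\Big\{\frac1{|I|}\int_Jw:\ I\ni\tau\text{ an interval},\ J\subset I\text{ measurable},\ |J|\le2^{-l}|I|\Big\}.$$
Thus $\Mc_0$ is the Hardy--Littlewood maximal operator.

\begin{lem}\label{max}
If $D/2<s<\infty$, then $\|\Mc_lw\|_{L^s(t^\la dt)}\lesssim2^{-l(1-D/(2s))}\|w\|_{L^s(t^\la dt)}$.
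\end{lem}

Both statements are proved in Section~\ref{sec:technical}.

\subsection{Decomposition of the kernel}
Let $c_k=\sqrt{(k+1)(k+\nu+1)}$. The identity $t(L_k^\nu)'=(k+1)L_{k+1}^\nu-(k+\nu+1-t)L_k^\nu$ gives
$$c_k\Lc_{k+1}^\nu=\tfrac12v+\big(k+1+\tfrac{\nu-t}2\big)u .$$
By the Christoffel--Darboux formula, the kernel of $S_k^\nu$ is therefore
\begin{equation}\label{CD}
\frac{u(t)v(\tau)-v(t)u(\tau)}{2(t-\tau)}+\frac12u(t)u(\tau).
\end{equation}
Let $\mathcal H$ be the principal value operator with kernel $1/(t-\tau)$.

\begin{prop}\label{dec}
There are functions $a_1,a_2$ with $|a_1|+|a_2|\lesssim1$, and positive linear operators $B_l$, $l\in\Na$, such that
$$|S_k^\nu g|\lesssim|\mathcal H(a_1g)|+|\mathcal H(a_2g)|+\sum_{l\ge0}B_l|g| ,$$
and, for every $w\ge0$,
\begin{equation}\label{Bl}
\int_0^\infty(B_l|g|)^2w\,dt\lesssim2^{l/2}\int_0^\infty|g|^2\Mc_lw\,dt .
\end{equation}
All the constants are absolute.
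\end{prop}

\begin{proof}
Put $a_1=(b\omega)^{1/4}u$ and $a_2=(b\omega)^{-1/4}v$, which are bounded by Proposition~\ref{lag}(a). Then
$$\frac{u(t)v(\tau)}{t-\tau}=a_1(t)a_2(\tau)\Big(\frac1{t-\tau}+\frac{(\omega(\tau)/\omega(t))^{1/4}-1}{t-\tau}\Big).$$
Since $\omega$ is $1$-Lipschitz, the numerator of the last fraction is $O(\min(\beta,\beta^{1/4}))$ with $\beta=|t-\tau|/\omega(t)$. Hence that fraction is bounded by a constant times
$$\omega(t)^{-1/4}\big(\omega(t)+|t-\tau|\big)^{-3/4}\le\sum_\pm\mathcal K(|t-t_\pm|,|\tau-t_\pm|),$$
where $\mathcal K(x,y)=\min(x,y)^{-1/4}\max(x,y)^{-3/4}$ and we used $\omega\ge e$. The kernel $\mathcal K$ is symmetric, so the same bound applies to the term $v(t)u(\tau)/(t-\tau)$. It remains to split each of the kernels $\mathcal K(|t-t_\pm|,|\tau-t_\pm|)$ and $|u(t)u(\tau)|$ into pieces satisfying \eqref{Bl}.

\emph{The kernel $\mathcal K$.} Let $c\in\{t_-,t_+\}$, $x=|t-c|$ and $y=|\tau-c|$. For $l\ge1$, the $l$th piece is the restriction to $2^lx\le y<2^{l+1}x$. There $\mathcal K\lesssim2^{l/4}/y$. By Cauchy--Schwarz,
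$$(B_l|g|)^2(t)\lesssim2^{l/2}\int_{y\ge2^lx}|g(\tau)|^2\,\frac{d\tau}y .$$
Since $y^{-1}\int_{x\le2^{-l}y}w\,dt\le2\Mc_lw(\tau)$, Fubini's theorem gives \eqref{Bl}.

The piece $l=0$ is the restriction to $y<2x$, where $\mathcal K\lesssim x^{-3/4}y^{-1/4}$. Now
$$(B_0|g|)^2(t)\lesssim x^{-5/4}\int_{y<2x}y^{1/4}|g(\tau)|^2\,d\tau .$$
A dyadic decomposition shows that $y^{1/4}\int_{x>y/2}x^{-5/4}w\,dt\lesssim\Mc_0w(\tau)$, and \eqref{Bl} follows again.

\emph{The kernel $|u(t)u(\tau)|$.} Put $\phi(t)=(1+|t-E/2|/b)^{-2}$. By Proposition~\ref{lag}(e),
$$\Big(\int|ug|\Big)^2\lesssim\int|g|^2\phi .$$
The $l$th piece is the restriction to $t\in Z_l$, where $Z_0=\{e>b/2\}$ and $Z_l=\{2^{-l-1}b<e\le2^{-l}b\}$ for $l\ge1$. It suffices to show that
\begin{equation}\label{rankone}
\phi(\tau)\int_{Z_l}u^2w\lesssim2^{l/2}\Mc_lw(\tau).
\end{equation}
For $l\ge1$, part (a) gives $u^2\lesssim2^{l/2}/b$ on $Z_l$. Let $I$ be the interval with centre $E/2$ and half-length $2b+|\tau-E/2|$. Then $\tau\in I$, $Z_l\subset I$, $|Z_l|\le2^{-l}|I|$ and $\phi(\tau)/b\lesssim1/|I|$. This proves \eqref{rankone}.

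On $Z_0$, part (c) gives $u^2\lesssim b/e^2\lesssim\phi/b$. Moreover,
$$\frac1b\int\phi w\lesssim\sum_{i\ge0}\frac{4^{-i}}b\int_{|t-E/2|\le2^ib}w\lesssim\Big(1+\frac{|\tau-E/2|}b\Big)\Mc_0w(\tau).$$
This proves \eqref{rankone} for $l=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{vv}}
The operators are self-adjoint and $p=2$ is trivial, so we may assume $p>2$. Denote by $\|g\|_{[p]}$ the norm on the right side of the theorem. For the moment let $p>2$ be any exponent with $\vt_p<1/D$.

The weight $t^{\la(1-p/2)}$ then belongs to $A_p$. By the Marcinkiewicz--Zygmund theorem, $\mathcal H$ acting on each component is bounded for $\|\cdot\|_{[p]}$. This takes care of the first two terms in Proposition~\ref{dec}.

Let $B_{l,i}$ be the operators associated with $(k_i,\nu_i)$, and put $\mathbf B_lg=(B_{l,i}|g_i|)_i$. Let $s=(p/2)'=1/(2\vt_p)>D/2$. For $w\ge0$ of norm one in $L^s(t^\la dt)$, \eqref{Bl}, H\"older's inequality and Lemma~\ref{max} give
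$$\int\sum_i(B_{l,i}|g_i|)^2w\,dt\lesssim2^{l/2}\int t^{-\la}\sum_i|g_i|^2\,\Mc_lw\;t^\la dt\lesssim2^{l/2}2^{-l(1-D\vt_p)}\|g\|_{[p]}^2 .$$
Taking the supremum over $w$, we obtain
\begin{equation}\label{geom}
\|\mathbf B_lg\|_{[p]}\lesssim2^{l\dl_p/2}\|g\|_{[p]} .
\end{equation}
For $p<p_0'$ we have $\dl_p<0$, and summing in $l$ proves the strong inequality.

For $p=p_0'$ we use J. Bourgain's summation argument \cite{Bo}. Choose $2<p_1<p<p_2$ with $\vt_{p_2}<1/D$, and note that $\dl_{p_j}=D(1/p-1/p_j)$. Suppose that $t^{-\la/2}|g|_{\ell^2}\le\chi_\Omega$. Given $\alpha>0$, define $L\in\R$ by $2^{LD/2}=\alpha^p$. Apply \eqref{geom} with $p_1$ for $l>L$ and with $p_2$ for $l\le L$. By Chebyshev's inequality, the set where $t^{-\la/2}\sum_l|\mathbf B_lg|_{\ell^2}>\alpha$ has $t^\la dt$-measure at most
$$C\sum_{j=1,2}\alpha^{-p_j}2^{Lp_j\dl_{p_j}/2}\int_\Omega t^\la dt=2C\alpha^{-p}\int_\Omega t^\la dt .$$
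This is the restricted weak type estimate. \qed

\section{Ces\`aro means of positive order}\label{sec:positive}

\subsection{Decomposition of the multiplier}
Let $\Lm\ge1$ and $\Lm^{-1}\le\rho\le\Lm$. We call an even smooth function $F$ a \emph{$(\Lm,\rho)$-bump} if
$$\operatorname{supp}F\subset\big\{|\xi|\le2\Lm,\ \big||\xi|-\Lm\big|\le4/\rho\big\},\qquad |F^{(n)}|\le C_n\rho^n\quad(n\in\Na),$$
for a fixed sequence of constants $C_n$.

Let $a(x)$ be the product of $\Gamma(x+\dl+1)/(\Gamma(x+1)\Gamma(\dl+1))$ and a smooth cutoff that vanishes for $x\le-1/2$ and equals $1$ for $x\ge0$. Then $|a^{(n)}(x)|\lesssim(1+|x|)^{\dl-n}$. With $\Lm=\xi_N$ we have
$$\si_{N,\K}^\dl=\frac1{A_N^\dl}\,a\Big(\frac{\Lm^2-H_\K}2\Big),\qquad A_N^\dl\approx\Lm^{2\dl}.$$
Decompose $a$ smoothly into pieces supported in $|x|\le2$ and in $2^{i-1}\le|x|\le2^{i+1}$, $i\ge1$, and substitute $x=(\Lm^2-\xi^2)/2$. Only the pieces with $2^i\le\Lm^2$ occur. Putting $\rho=2^{-i}\Lm$, we get
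\begin{equation}\label{bumps}
\si_{N,\K}^\dl=\sum_\rho(\Lm\rho)^{-\dl}F^\rho(\sH),
\end{equation}
where $F^\rho$ is a $(\Lm,\rho)$-bump and $\rho$ runs over the numbers $2^{-i}\Lm$ in $[\Lm^{-1},\Lm]$.

Fix a large constant $M$ depending only on $D$. After rescaling by $\rho$, a bump $F$ is a sum of at most two translates, by $\pm\Lm\rho$, of functions in a bounded subset of $C_c^\infty(\R)$. A dyadic decomposition of $\widehat F$ therefore gives
\begin{equation}\label{Fn}
F=\sum_{n\ge0}2^{-nM}\Psi_n,\qquad\operatorname{supp}\widehat{\Psi_n}\subset[-2^n\rho,2^n\rho],
\end{equation}
where each $\Psi=\Psi_n$ is an even Schwartz function with
\begin{equation}\label{loc}
|\Psi(\xi)|\lesssim(1+\rho|\xi-\Lm|)^{-M},\qquad\xi\ge0 .
\end{equation}
We shall use \eqref{loc} through the windows $I_i=\{\xi\ge0:i\le\rho|\xi-\Lm|<i+1\}$. Each $I_i$ lies in $[0,(i+2)\Lm]$ and consists of at most two intervals of length at most $1/\rho$. On each of these intervals $\xi^2$ varies by at most $2(i+2)\Lm/\rho$, and $\Lm/\rho\ge1$.

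\subsection{Estimates for the projections}

\begin{lem}\label{proj}
Let $1\le p<p_0$.
\begin{enumerate}
\item[(i)] If $f$ is supported in $|x|\le\xi_n/2$, then $\|P_nf\|_2\lesssim\xi_n^{D\vt-1}\|f\|_{(p,2)}$.
\item[(ii)] For every $f$ and $\Lm\ge1$, $\big\|\sum_{\xi_n\le2\Lm}P_nf\big\|_2\lesssim\Lm^{D\vt}\|f\|_{(p,2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
On each component $f_{m,j}$ the operator $P_n$ is either zero or the projection onto $\psi=\psi_{k,m}$ with $2k+m=n$. Since $p\le2$, Minkowski's inequality gives $\sum\|f_{m,j}\|_{L^p(\mu)}^2\le\|f\|_{(p,2)}^2$. It is thus enough to bound $\psi$ in $L^{p'}(\mu)$, uniformly in $m$. Here $\nu=\la+m$ and $E=\xi_n^2$.

Use Proposition~\ref{lag}(d) for $t=r^2\le1/E$, recalling that $\nu\ge\la$, and use (b) for $t\ge1/E$. This gives
\begin{equation}\label{sup}
\|\psi\|_\infty\lesssim\xi_n^\la .
\end{equation}
Hence $\|P_nf\|_2\lesssim\xi_n^\la\|f\|_{(1,2)}$ for all $f$. Summing the squares proves (ii) for $p=1$, and interpolation with $L^2$ proves it in general.

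For $t\le E/4$ we have $|q(t)|\ge\frac E4|t-t_-|$. So (b) gives
$$|\psi(\sqrt t)|\lesssim\xi_n^{-1/2}\,t^{-\la/2}|t-t_-|^{-1/4}.$$
The norm of $t^{-\la/2}|t-c|^{-1/4}$ in $L^{p_0',\infty}(t^\la dt)$ is bounded uniformly in $c\ge0$. Indeed, $p_0'(\la/2+1/4)=\la+1$, so dilation reduces this to $c=0$ and $c=1$. In those cases it is clear, because $p_0'\le4$. Since $p'>p_0'$, combining this with \eqref{sup} yields
$$\|\psi\chi_{r\le\xi_n/2}\|_{L^{p'}(\mu)}\lesssim(\xi_n^{-1/2})^{p_0'/p'}(\xi_n^\la)^{1-p_0'/p'}=\xi_n^{D\vt-1},$$
which proves (i).
\end{proof}

The next estimate is in a weighted space. Let $X_p^a$ be the space with norm $\|r^a\Nc f\|_{L^p(dr)}$, so that $L^{p,2}=X_p^{(D-1)/p}$.

\begin{lem}\label{quarter}
If $F$ is a $(\Lm,\rho)$-bump, then $F(\sH)$ has norm $O((\Lm\rho)^{1/4})$ on $X_1^{(D-1)/2}$.
\end{lem}

\begin{proof}
The functions $\varphi_{k,m}(r)=r^{(D-1)/2}\psi_{k,m}(r)=\sqrt{2r}\,\Lc_k^\nu(r^2)$, $\nu=\la+m$, are orthonormal in $L^2(dr)$. By Proposition~\ref{lag}(b),
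$$\varphi_{k,m}(r)^2\lesssim\big(1+|\xi_{2k+m}^2-r^2-\nu^2/r^2|\big)^{-1/2}.$$
If we sum over those $k$ for which $\xi_{2k+m}^2$ lies in an interval of length $\ell\ge1$, we get $O(\ell^{1/2})$. Summing over the windows $I_i$, we find for $\Psi$ as in \eqref{loc} that
$$\sup_{m,r}\sum_k|\Psi(\xi_{2k+m})|^2\varphi_{k,m}(r)^2\lesssim(\Lm/\rho)^{1/2}.$$
By Minkowski's inequality, $\|\Psi(\sH)f\|_2\lesssim(\Lm/\rho)^{1/4}\|f\|_{X_1^{(D-1)/2}}$.

Now let $f$ be supported in an annulus of width $2^n\rho$. By Lemma~\ref{speed}, $\Psi_n(\sH)f$ is supported in an annulus of at most three times that width. Cauchy--Schwarz gives
$$\|\Psi_n(\sH)f\|_{X_1^{(D-1)/2}}\lesssim(2^n\rho)^{1/2}(\Lm/\rho)^{1/4}\|f\|_{X_1^{(D-1)/2}} .$$
This extends to all $f$ by the triangle inequality. Summing in \eqref{Fn} proves the lemma.
\end{proof}

\subsection{The near part and the far part}
For $R\in2^{\mathbb Z}$ let $\chi_R$ and $\chi_{<R}$ be the characteristic functions of $\{R\le|x|<2R\}$ and $\{|x|<R\}$. For an operator $T$ put
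$$T^{\rm far}=\sum_R\chi_R\,T\,\chi_{<R/16},\qquad T^{\rm near}=T-T^{\rm far}=\sum_{R'\ge R/16}\chi_R\,T\,\chi_{R'} .$$

\begin{prop}\label{key}
Let $1\le p<p_0$. There is $\beta<\dl_p$ such that, for every $(\Lm,\rho)$-bump $F$, the operator $T=F(\sH)$ satisfies
\begin{align}
\|T^{\rm near}f\|_{(p,2)}&\lesssim(\Lm\rho)^\beta\|f\|_{(p,2)},\label{near}\\
\|\chi_RT^{\rm far}f\|_2&\lesssim(\Lm\rho)^{\dl_p}\rho^{-D\vt}\min\{1,(\rho/R)^M\}\|f\|_{(p,2)}.\label{far}
\end{align}
\end{prop}

\begin{proof}[Proof of \eqref{near}]
Let $p_0<p_1<2$. We have $T=\sum_N(F(\xi_N)-F(\xi_{N+1}))\si_{N,\K}^0$ and $\int|F'|\lesssim1$. So $T$ has norm $O(1)$ on $L^{p_1,2}$, by Proposition~\ref{partial}.

Define $\theta\in(0,1]$ by $1/p=\theta+(1-\theta)/p_1$. Interpolation with Lemma~\ref{quarter} shows that $T$ has norm $O((\Lm\rho)^{\theta/4})$ on $X_p^a$, where $a=(D-1)(1/p-\theta/2)$. Comparing the weights on dyadic annuli, we get
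$$\|\chi_RT\chi_{R'}f\|_{(p,2)}\lesssim(R/R')^{\theta(D-1)/2}(\Lm\rho)^{\theta/4}\|\chi_{R'}f\|_{(p,2)} .$$
For fixed $n$, the terms with $R'=2^nR$ act on disjoint annuli and have disjoint supports. Summing over $n\ge-4$ gives \eqref{near} with $\beta=\theta/4$. As $p_1\downarrow p_0$ we have $\theta\to2\dl_p/(D-1)$. Thus $\beta<\dl_p$ when $p_1$ is close to $p_0$.
\end{proof}

\begin{proof}[Proof of \eqref{far}]
We may assume that $f$ is supported in $|x|<R/16$ and that $\|f\|_{(p,2)}=1$. Observe that $(\Lm\rho)^{\dl_p}\rho^{-D\vt}=\Lm^{D\vt}(\Lm\rho)^{-1/2}$.

Suppose first that $R<4\Lm$, so that $f$ is supported in $|x|<\Lm/4$. Let $\Psi$ satisfy \eqref{loc}. Apply Lemma~\ref{proj}(i) when $\xi_n\ge\Lm/2$, and Lemma~\ref{proj}(ii) to the remaining part of the spectrum. Since $I_i$ contains $O((i+1)\Lm/\rho)$ of the points $\xi_n$, we obtain
$$\|\Psi(\sH)f\|_2^2\lesssim\frac\Lm\rho\,\Lm^{2D\vt-2}+(\Lm\rho)^{-2M}\Lm^{2D\vt}\lesssim\Lm^{2D\vt}(\Lm\rho)^{-1}.$$
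By Lemma~\ref{speed}, only the terms of \eqref{Fn} with $2^n\rho\ge R/2$ contribute to $\chi_RTf$. Summing them gives \eqref{far}.

Suppose next that $R\ge4\Lm$. By \eqref{mehler}, $\Pc_{1/2}(x,x)\lesssim e^{-|x|^2/3}$. So for $|x|\ge R$,
$$\sum_{\xi_n\le2\Lm}P_n(x,x)\le2^{2\Lm^2}\Pc_{1/2}(x,x)\lesssim e^{-|x|^2/5}.$$
Hence $\chi_R\sum_{\xi_n\le2\Lm}P_n$ has Hilbert--Schmidt norm $O(e^{-R^2/12})$. Together with Lemma~\ref{proj}(ii), this gives $\|\chi_RTf\|_2\lesssim e^{-R^2/12}\Lm^{D\vt}$. This is stronger than \eqref{far}, because $R^{-1}\le\rho\le\Lm\le R$.
\end{proof}

\section{Mixed norm estimates: proofs of Theorems~\ref{main} and~\ref{endpoint}}\label{sec:proofs}

\subsection{Sufficiency in Theorem~\ref{main}}
By duality we may assume $p\le2$. If $p>p_0$, we apply Proposition~\ref{partial}, since $\si_{N,\K}^\dl$ is a convex combination of partial sums.

Let $p<p_0$. H\"older's inequality gives $\|\chi_Rg\|_{(p,2)}\lesssim R^{D\vt}\|\chi_Rg\|_2$. Summing \eqref{far} over $R$ and adding \eqref{near}, we get
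$$\|F(\sH)f\|_{(p,2)}\lesssim(\Lm\rho)^{\dl_p}\|f\|_{(p,2)}$$
for every $(\Lm,\rho)$-bump $F$. By \eqref{bumps}, the means are uniformly bounded for $\dl>\dl_p$. If $p=p_0$ and $\dl>0$, we interpolate between $L^2$ and an exponent slightly smaller than $p_0$.

The statement on convergence follows from the Banach--Steinhaus theorem and the density of the span of the eigenfunctions. That span consists of all polynomials times $e^{-|x|^2/2}$. If $g\in L^{p',2}$ annihilates it, then the Fourier transform of $ge^{-|x|^2/2}h_\K^2$ is entire and vanishes to infinite order at $0$. Hence $g=0$.

\subsection{Sufficiency in Theorem~\ref{endpoint}}
Let $1\le p<p_0$, $\dl=\dl_p$ and $\|f\|_{(p,2)}=1$. By \eqref{bumps} and \eqref{near}, the near part of $\si_{N,\K}^\dl$ is uniformly bounded on $L^{p,2}$. By \eqref{far}, the function $g=(\si_{N,\K}^\dl)^{\rm far}f$ satisfies
$$\|\chi_Rg\|_2\lesssim\sum_\rho\rho^{-D\vt}\min\{1,(\rho/R)^M\}\lesssim R^{-D\vt}.$$
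Given $\alpha>0$, choose $R_0\in2^{\mathbb Z}$ with $R_0^D\approx\alpha^{-p}$. Since $2p\vt=2-p$,
$$\mu\{\Nc g>\alpha\}\lesssim R_0^D+\alpha^{-2}\sum_{R\ge R_0}R^{-2D\vt}\lesssim\alpha^{-p}.$$
This proves weak type $p$. By duality the means of order $\dl_p$ are of restricted weak type $p$ for $p_0'<p<\infty$. The exponents $p_0$ and $p_0'$ are covered by Proposition~\ref{partial}, and the case $\dl>\dl_p$ by Theorem~\ref{main}.

\subsection{Necessity}\label{sec:nec}
Radial functions suffice, and the argument is classical: we pass to the Hankel transform as in \cite{KST}, and treat $p=p_0$ as in \cite{KT}. On radial functions, $\si_{2n,\K}^\dl$ has the following kernel with respect to $\mu$:
$$K_n(r,s)=\sum_{k=0}^n\frac{A_{2n-2k}^\dl}{A_{2n}^\dl}\psi_{k,0}(r)\psi_{k,0}(s).$$
Put $j_\nu(r)=r^{-\nu}J_\nu(r)$. The Mehler--Heine formula \cite[Theorem 8.1.3]{Sz} says that $k^{-\la}L_k^\la(x^2/4k)\to2^\la j_\la(x)$ locally uniformly. Together with \eqref{sup}, it shows that
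$$(4n)^{-D/2}K_n\Big(\frac r{2\sqrt n},\frac s{2\sqrt n}\Big)\longrightarrow\int_0^1(1-\xi^2)^\dl j_\la(r\xi)j_\la(s\xi)\,d\mu(\xi),$$
boundedly and pointwise. By dilation and Fatou's lemma, any uniform strong, weak or restricted weak type bound for the means passes to the operator
$$\mathcal B^\dl f(r)=\int_0^1(1-\xi^2)^\dl\tilde f(\xi)j_\la(r\xi)\,d\mu(\xi),\qquad\tilde f(\xi)=\int_0^\infty f(s)j_\la(s\xi)\,d\mu(s),$$
acting on bounded, compactly supported functions $f$.

For such $f$, the function $\tilde f$ is entire in $\xi^2$. Expand it to high order in powers of $1-\xi^2$. Each power is handled by Sonine's integral
$$\int_0^1(1-\xi^2)^\dl j_\la(r\xi)\,d\mu(\xi)=2^\dl\Gamma(\dl+1)j_{\la+\dl+1}(r).$$
The remainder is handled by repeated integration by parts, using $\partial_\xi(\xi^{2\nu+2}j_{\nu+1}(r\xi))=\xi^{2\nu+1}j_\nu(r\xi)$. As $r\to\infty$ we obtain
\begin{equation}\label{asym}
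\mathcal B^\dl f(r)=c\,\tilde f(1)\,r^{-\frac{D+1}2-\dl}\cos(r-c')+O_f\big(r^{-\frac{D+3}2-\dl}\big),
\end{equation}
where $c\ne0$ and $c'$ depend only on $D$ and $\dl$.

Let $p\le2$ and choose $f$ with $\tilde f(1)\ne0$. By \eqref{asym}, $\mathcal B^\dl f\notin L^p(\mu)$ if $\dl\le\dl_p$, and $\mathcal B^\dl f\notin L^{p,\infty}(\mu)$ if $\dl<\dl_p$. If $p=p_0$ and $\dl=0$, then \eqref{asym} gives $\|\mathcal B^0f\|_{L^{p,\infty}}\gtrsim|\tilde f(1)|$ for all $f$. Weak type would then force $j_\la\in L^{p_0'}(\mu)$, which is false.

Let $p>2$. By duality, strong or weak type $p$ implies that $\mathcal B^\dl f\in L^{p'}(\mu)$ for the same test function $f$, so that $\dl>\dl_p$. Restricted weak type implies that $\mathcal B^\dl f\in L^{p',\infty}(\mu)$, so that $\dl\ge\dl_p$. This completes the proofs of Theorems~\ref{main} and~\ref{endpoint}. \qed

\section{Estimates in $L^p(\R^d,h_\K^2\,dx)$: proof of Theorem~\ref{Lp}}\label{sec:Lp}

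Necessity follows from Subsection~\ref{sec:nec}, since only radial functions were used there. For sufficiency we follow the Fefferman--Stein argument \cite{Fe}, in the form given in \cite{COSY}. It requires an $L^p$--$L^2$ estimate that takes account of the local size of the weight. For the Dunkl transform, local estimates of this kind were used in \cite{DY}.

\begin{lem}\label{cluster}
Let $p\le2$ with $\vt\ge1/D$, let $\Lm^{-1}\le\rho\le\Lm$, and let $I\subset[0,\Lm]$ be an interval of length at most $1/\rho$. If $f$ is supported in a set $B$ and $V_B=\inf_{y\in B}V(y,\rho)$, then
$$\sum_{\xi_n\in I}\|P_nf\|_2^2\lesssim(\Lm\rho)^{2\dl_p}\log(2\Lm\rho)\,V_B^{-2\vt}\|f\|_p^2 .$$
\end{lem}

\begin{proof}
Put $\ell=\Lm/\rho\ge1$. The indices $n$ in the sum satisfy $n\le\Lm^2$ and $|n-n_0|\le\ell$ for some $n_0$. The function $\Theta(x)=\int_{-1}^1(1-|\theta|)e^{ix\theta}d\theta$ is nonnegative, and it is at least $1/2$ on $[-1,1]$. So, with $z=e^{-\Lm^{-2}+i\theta}$,
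$$\sum_{\xi_n\in I}\|P_nf\|_2^2\lesssim\sum_ne^{-n/\Lm^2}\Theta\Big(\frac{n-n_0}\ell\Big)\|P_nf\|_2^2\le\ell\int_{|\theta|\le1/\ell}|(\Pc_zf,f)|\,d\theta .$$
For these $\theta$ we have $|1+z|\ge1$ and $|1-z|\approx\Lm^{-2}+|\theta|\lesssim\rho/\Lm$. Consequently
$$\operatorname{Re}\frac{1+z}{1-z}=\frac{1-|z|^2}{|1-z|^2}\gtrsim\rho^{-2},\qquad\operatorname{Re}\frac{1-z}{1+z}>0 .$$
By \eqref{mehler} and \eqref{adh},
$$|\Pc_z(x,y)|\lesssim(\Lm^{-2}+|\theta|)^{-D/2}\rho^DV_B^{-1},\qquad y\in B.$$
Since $\Pc_z$ is a contraction on $L^2$, interpolation gives
$$|(\Pc_zf,f)|\lesssim(\Lm^{-2}+|\theta|)^{-D\vt}\rho^{2D\vt}V_B^{-2\vt}\|f\|_p^2 .$$
As $D\vt\ge1$, the integral of the first factor over $|\theta|\le1/\ell$ is $O(\Lm^{2D\vt-2}\log(2\Lm\rho))$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lp}]
By duality we may assume $p\le2$. Let $F$ be a $(\Lm,\rho)$-bump, decomposed as in \eqref{Fn}. Partition $\R^d$ into cubes $B$ of side $2^n\rho$. Apply Lemma~\ref{cluster} on each window $I_i$, with $\Lm$ replaced by $(i+2)\Lm$. This gives
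$$\|\Psi_n(\sH)(\chi_Bf)\|_2\lesssim(\Lm\rho)^{\dl_p}\log(2\Lm\rho)\,V_B^{-\vt}\|\chi_Bf\|_p .$$
By Lemma~\ref{speed}, the function on the left is supported in the $G$-orbit $B^*$ of the concentric cube of side $3\cdot2^n\rho$. The sets $B^*$ have bounded overlap. By \eqref{adh}, $B^*$ has measure $O(2^{nD}V_B)$. H\"older's inequality on each $B^*$ now yields
$$\|\Psi_n(\sH)f\|_p\lesssim2^{nD\vt}(\Lm\rho)^{\dl_p}\log(2\Lm\rho)\|f\|_p .$$
Summing in \eqref{Fn} and then in \eqref{bumps} proves uniform boundedness for $\dl>\dl_p$.

If $\dl>(D-1)/2$, this applies to $p=1$ and $p=\infty$, and hence by interpolation to every $p$. Convergence follows by density, as in Section~\ref{sec:proofs}.
\end{proof}

\section{Technical results}\label{sec:technical}

\subsection{Uniform estimates for Laguerre functions}
We use Sonin's function and its Liouville--Green correction. Sonin functions are a classical tool for bounds uniform in the parameters; compare \cite{Kr}.

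\begin{proof}[Proof of Proposition~\ref{lag}]
Part (d) follows from the inequality $e^{-t/2}|L_k^\nu(t)|\le L_k^\nu(0)$ for $\nu\ge0$ \cite[18.14.8]{NIST}, because $\Gamma(k+\nu+1)/k!\le E^\nu$ and $\Gamma(\nu+1)\ge1/2$. Part (e) follows from the recurrence
$$(t-E/2)\Lc_k^\nu=-c_k\Lc_{k+1}^\nu-c_{k-1}\Lc_{k-1}^\nu,$$
since $c_{k-1}\le c_k\le b$. With $\partial=2t\,d/dt$, Laguerre's equation reads
$$\partial u=v,\qquad\partial v=-qu .$$

\emph{Step 1: Sonin's function.} The function $S=v^2+qu^2$ tends to zero at $0$ and at $\infty$, and $S'=(E-2t)u^2$. So $S$ increases up to $E/2$ and decreases afterwards. By (e),
$$0\le S\le S(E/2)=\int_0^\infty|t-E/2|\,u^2\,dt\le\sqrt2\,b .$$

\emph{Step 2: the oscillatory region.} On $(t_-,t_+)$ put $g=q^{-3/2}\partial q$. Then $g(E/2)=0$ and $|g|\to\infty$ at both ends. Let $J=[z_-,z_+]$ be the largest interval containing $E/2$ on which $|g|\le2$. Define
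$$W=\frac S{\sqrt q}+\frac12guv .$$
Differentiating gives $W'=\frac12g'uv$. Since $|uv|\le S/(2\sqrt q)$, on $J$ we have $W\ge S/(2\sqrt q)\ge|uv|$, and hence $|W'|\le\frac12|g'|W$.

The function $q^{5/2}g'$ is a polynomial of degree at most three. So the total variation of $g$ on $J$ is at most $16$. By Gronwall's inequality, $W\lesssim W(E/2)=S(E/2)/b\lesssim1$. Thus $S\lesssim\sqrt q$ on $J$, and
\begin{equation}\label{onJ}
u^2\lesssim q^{-1/2},\qquad v^2\lesssim q^{1/2}\qquad\text{on }J.
\end{equation}

\emph{Step 3: the size of the transition regions.} Fix a sign, and put $z=z_\pm$, $\eta=q(z)^{1/2}\le b$ and $\ve=\ve_\pm=|z_\pm-t_\pm|$. Then $\ve\le\min(b,z)$ and $b\ve\le\eta^2\le2b\ve$. The equation $|g(z)|=2$ means that $\eta^3=z|q'(z)|\le2bz$. Therefore
\begin{equation}\label{eps}
\ve/z\le2/\eta .
\end{equation}
We also have $\eta^3\gtrsim bz$. This is clear if $|q'(z)|\ge b$. Otherwise $\eta^2\ge\frac34b^2$, and we use $z\le E\le2b^2$. It follows that $\eta^3\gtrsim b\ve\ge\eta^2/2$ and $\eta^3\gtrsim z^{3/2}$. Since $t_\pm\le2z$, we get
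\begin{equation}\label{eta}
1+t_\pm\lesssim\eta^2 .
\end{equation}

\emph{Step 4: between $z_\pm$ and $t_\pm$.} Here $0\le q\le\eta^2$, and $v^2\le S\le S(z)\lesssim\eta$. Suppose that the sign is $+$, or that $\ve\le z/2$. Integrating $u'=v/2t$ and using \eqref{onJ} and \eqref{eps}, we get
$$|u|\lesssim\eta^{-1/2}+\eta^{1/2}\ve/z\lesssim\eta^{-1/2}.$$
Suppose instead that the sign is $-$ and $\ve>z/2$. Then $\eta\le4$ by \eqref{eps}, so $bz\lesssim1$. Hence $E=2t_-+2b\lesssim b$ and $\nu^2=t_-t_+\le Ez\lesssim1$. By (d), $|u|\lesssim1\lesssim\eta^{-1/2}$ on $(0,z]$. In all cases,
\begin{equation}\label{trans}
u^2\lesssim\eta^{-1},\qquad v^2\lesssim\eta .
\end{equation}

\emph{Step 5: the regions where $q<0$.} Here $\partial(uv)=v^2+|q|u^2\ge0$, and $uv$ tends to zero at $0$ and at $\infty$. So $uv\ge0$ on $(0,t_-)$ and $uv\le0$ on $(t_+,\infty)$. Since $\partial(u^2)=2uv$ and $\partial(v^2)=2|q|uv$, both $u^2$ and $v^2$ increase towards the turning point. Thus \eqref{trans} holds in these regions too. Moreover, $S\ge0$ gives
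$$|q|u^2\le v^2\lesssim\eta\le b,\qquad|q|^{1/2}u^2\le|uv|\lesssim1 .$$

\emph{Conclusion.} On each side of $E/2$, with the corresponding $\eta$ and $\ve$, we have shown that
$$u^2\lesssim(|q|+\eta^2)^{-1/2},\qquad v^2\lesssim(\max(q,0)+\eta^2)^{1/2}.$$
Put $\omega(t)=\min_\pm(|t-t_\pm|+\ve_\pm)$. Since $\ve_\pm\le b$, on each side we have $\omega\approx e+\ve$, that is, $b\omega\approx be+\eta^2$. Now (a) follows from $be\le|q|$ and $\max(q,0)\le2be$. Part (b) follows from \eqref{eta} and $t\le t_\pm+e\le t_\pm+|q|$. Part (c) was proved in Step~5 where $q<0$. Where $q>0$, it follows from (b) and $q\le b^2$.
\end{proof}

\subsection{A lemma on maximal functions}

\begin{proof}[Proof of Lemma~\ref{max}]
We may restrict attention to intervals $I=(x-h,x)\subset\R^+$, since an interval containing the origin can be moved to the right. Put $\beta=\la/(s-1)$, which lies in $[0,1)$. For $J\subset I$ with $|J|\le2^{-l}h$,
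$$\int_Jt^{-\beta}\,dt\lesssim2^{-l(1-\beta)}hx^{-\beta}.$$
This is immediate if $h<x/2$. If $h\ge x/2$, it follows from $\int_Jt^{-\beta}dt\lesssim|J|^{1-\beta}$. By H\"older's inequality,
$$\frac1h\int_Jw\lesssim2^{-l(1-D/(2s))}\Big(\frac1{hx^\la}\int_Iw^st^\la\,dt\Big)^{1/s}.$$
Now $hx^\la\ge\int_It^\la dt$, and the maximal operator relative to $t^\la dt$ is of weak type $(1,1)$. Hence $\Mc_l$ is of weak type $(s,s)$ with constant $O(2^{-l(1-D/(2s))})$, for every $s>D/2$. The exponent is an affine function of $1/s$, so the Marcinkiewicz theorem gives the strong type estimate with the same exponent.
\end{proof}

\end{document}
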